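\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{On the threshold for the biased Maker-Breaker $H$-game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $(1:b)$ Maker-Breaker $H$-game on the random graph $\Gnp$, Maker tries to claim a copy of a fixed graph $H$, and Breaker answers each of her edges with $b$ edges of his own. Nenadov, Steger and Stojakovi\'c proved that for $b=1$ the threshold is $n^{-1/m_2(H)}$, apart from exceptions caused by trees and triangles. We show that the threshold is $bn^{-1/m_2(H)}$ for every $H$ containing a cycle and every $b=b(n)\ge2$. For strictly $2$-balanced $H$ we also determine the leading constant up to a factor $1+O(\log e_H/e_H)$, uniformly in $b$ and including the unbiased game. Finally, we prove that the threshold is sharp whenever $b\gg\log n$.
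\end{abstract}

\maketitle

\section{Introduction}

A positional game involves neither chance nor hidden information, so one of its two players has a winning strategy. Finding out which one by inspecting the game tree is hopeless on all but the smallest boards. One looks instead for simple parameters of the board that predict the winner.

Let $X$ be a finite set, the \emph{board}, and let $\cE$ be a family of \emph{winning sets} contained in $X$. In each round of the $(1:b)$ \emph{Maker-Breaker game}, Maker claims one free element and then Breaker claims $b$ free elements, or all of them if fewer remain. Maker wins if she ends up owning a whole winning set, and otherwise Breaker does. The number $b$ is the \emph{bias}. In the \emph{$H$-game} on a graph $G$, the board is $E(G)$ and the winning sets are the copies of $H$ in $G$.

We are interested in the $H$-game on $\Gnp$ for fixed $H$, a setting that goes back to Stojakovi\'c and Szab\'o~\cite{SS}. For a graph $J$ with $v_J\ge3$ vertices and $e_J$ edges put $d_2(J)=(e_J-1)/(v_J-2)$, and let $m_2(H)$ be the maximum of $d_2(J)$ over all such $J\subseteq H$. If only $J=H$ attains the maximum, then $H$ is \emph{strictly $2$-balanced}. After M\"uller and Stojakovi\'c~\cite{MS} had treated cliques, the unbiased game was settled for most graphs by the following result.

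\begin{theorem}[Nenadov, Steger, Stojakovi\'c \cite{NSS}]\label{thm:nss}
Suppose that $H$ has a strictly $2$-balanced subgraph $H'$ with $d_2(H')=m_2(H)$ that is neither a tree nor a triangle. Then for some constants $c,C>0$, the $(1:1)$ $H$-game on $\Gnp$ is w.h.p.\ won by Maker if $p\ge Cn^{-1/m_2(H)}$, and by Breaker if $p\le cn^{-1/m_2(H)}$.
\end{theorem}

At the other extreme, for $p=1$, Bednarska and \L uczak~\cite{BL} proved that the winner changes when $b$ has order $n^{1/m_2(H)}$. Their method was generalized in~\cite{KRSS}, and explicit strategies for Breaker in the case of cycles are given in~\cite{SoSr}. Between the two extremes, Stojakovi\'c and Szab\'o~\cite{SS} showed that in the $K_r$-game the winner changes when $b$ has order $pn^{2/(r+1)}$, provided that $p\ge n^{-2/(r+1)}(\log n)^{6r+12}$.

One heuristic explains all of these results. If both players moved at random, Maker's graph would resemble $G_{n,p/(b+1)}$. She should win once a typical edge of this graph lies in many copies of $H$, and for $2$-balanced $H$ this begins at $p$ of order $bn^{-1/m_2(H)}$. Our first result confirms the prediction for every bias.

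\begin{theorem}\label{thm:main}
Let $H$ be a graph containing a cycle. There exist constants $c,C>0$ such that for every $b=b(n)\ge2$,
$$\lim_{n\to\infty}\Pr[\text{Maker wins the $(1:b)$ $H$-game on }\Gnp]=
\begin{cases}1,&p\ge Cbn^{-1/m_2(H)},\\ 0,&p\le cbn^{-1/m_2(H)}.\end{cases}$$
If $H$ satisfies the assumption of Theorem~\ref{thm:nss}, then $b=1$ is allowed as well.
\end{theorem}

This contains Theorem~\ref{thm:nss} and, for graphs with a cycle, the theorem of Bednarska and \L uczak. It also removes the logarithmic factor from the result of~\cite{SS} and extends that result from cliques to all such graphs. The restrictions that remain cannot simply be dropped. The unbiased triangle game has threshold $n^{-5/9}$~\cite{SS}. If $H$ is a forest and $b$ is fixed, then Maker wins on a fixed forest, which appears well before $p=1/n$.

The heuristic turns out to predict the constants too. For a graph $H$ with $v$ vertices and $k$ edges let
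$$\lambda=\frac{2k}{\aut(H)}\,n^{v-2}p^{k-1}.$$
This is an upper bound on the expected number of copies of $H$ containing a given edge of $\Gnp$, and it is asymptotically exact.

\begin{theorem}\label{thm:const}
Let $H$ be a strictly $2$-balanced graph with $k$ edges that contains a cycle. Let $b=b(n)\ge1$, with $b\ge2$ if $H$ is a triangle. Then
$$\lim_{n\to\infty}\Pr[\text{Maker wins the $(1:b)$ $H$-game on }\Gnp]=
\begin{cases}1,&\lambda\ge 2k\,(b+1)^{k-1},\\ 0,&\lambda\le k^{-21}(b+1)^{k-1}.\end{cases}$$
\end{theorem}

In terms of $p$, the winner changes at
$$\Bigl(1+O\Bigl(\frac{\log k}{k}\Bigr)\Bigr)\,(b+1)\,\aut(H)^{1/(k-1)}\,n^{-1/m_2(H)},$$
where the implicit constant is absolute. For example, for $H=K_r$ and for $H=C_r$, both constants in Theorem~\ref{thm:nss} can be taken to be $2+O(\log r/r)$. We have not tried to optimize the exponent $21$.

Ideally one would like a sharp threshold for every $H$ and $b$. We prove this when the bias is not too small. For smaller bias we prove it up to one additional edge per round.

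\begin{theorem}\label{thm:sharp}
Let $H$ contain a cycle and fix $\eps,\eta\in(0,1)$. Suppose that $b=b(n)$ and $p=p(n)$ are such that Breaker wins the $(1:b)$ $H$-game on $\Gnp$ with probability at least $\eta$.
\begin{enumerate}[(i)]
\item If $b\gg\log n$, then w.h.p.\ he wins the $(1:b)$ $H$-game on $G_{n,(1-\eps)p}$.
\item If $H$ is strictly $2$-balanced and not a triangle, then for any $b\ge1$ he w.h.p.\ wins the $(1:b+1)$ $H$-game on $G_{n,(1-\eps)p}$.
\end{enumerate}
\end{theorem}

Related games have been studied on the vertices of $\Gnp$~\cite{KMN}, where triangles also stop being exceptional at $b=2$, and on random hypergraphs~\cite{La}.

Section~\ref{sec:prelim} contains preliminaries. The $1$-statements of Theorems~\ref{thm:main} and~\ref{thm:const} are proved in Section~\ref{sec:one}, and the $0$-statements in Sections~\ref{sec:crit} and~\ref{sec:zero}. Section~\ref{sec:sharp} is devoted to Theorem~\ref{thm:sharp}.

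\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ contains a cycle and has $v$ vertices and $k$ edges. Isolated vertices of $H$ play no role, so we assume that there are none. A \emph{copy} always means a copy of $H$. Logarithms are natural, $n$ is sufficiently large, and implicit constants depend only on $H$.

\subsection{Positional games}

We use freely that extra elements never hurt a player, and that adding elements which lie in no winning set does not change the winner. Given a collection of pairs, the \emph{partners} of $x$ are the elements that form a pair with $x$. Suppose that Breaker answers every move by claiming all its free partners. Then he obtains an element of each pair that was fixed before Maker had touched it.

\begin{theorem}[Erd\H os, Selfridge \cite{ES}; Beck \cite{Be82}]\label{thm:es}
Let $\cE$ be a family of subsets of $X$, possibly with repetitions, and let $q=1/(b+1)$. In the $(1:b)$ game Breaker can ensure that Maker fully claims at most $q^{-1}\sum_{A\in\cE}q^{|A|}$ members of $\cE$.
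\end{theorem}

We also need the deterministic part of the proof of Theorem~\ref{thm:nss}. Let $m(G)$ be the maximum of $e_J/v_J$ over all $J\subseteq G$.

\begin{theorem}[{\cite[Section 4]{NSS}}]\label{thm:det}
If $H$ is strictly $2$-balanced with at least four vertices and $m(G)\le m_2(H)$, then Breaker wins the $(1:1)$ $H$-game on $G$.
\end{theorem}

\subsection{Graph densities}

For a graph $J$ put $\rho(J)=v_J-e_J/m_2(H)$. Let $\rho_0=2-1/m_2(H)>1$ be the value of $\rho$ on a single edge. We have $\rho(J\cup J')+\rho(J\cap J')=\rho(J)+\rho(J')$, and by the definition of $m_2(H)$,
\begin{equation}\label{eq:rho1}
\rho(J)\ge\rho_0\quad\text{for all $J\subseteq H$ with $e_J\ge1$.}
\end{equation}
If $H$ is strictly $2$-balanced, then $\rho(H)=\rho_0$, all values of $\rho$ are multiples of $1/(k-1)$, and
\begin{equation}\label{eq:rho2}
\rho(J)\ge\rho_0+\tfrac1{k-1}\quad\text{for all $J\subsetneq H$ with $e_J\ge1$ and $v_J\ge3$.}
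\end{equation}
In this case \eqref{eq:rho1} also shows that $H$ has minimum degree at least two. The next lemma is due to Nenadov and Steger~\cite{NS}. We include a proof.

\begin{lemma}\label{lem:attach}
Let $H$ be strictly $2$-balanced, let $F,F'$ be copies, let $f$ be an edge of $F'$, and put $Q=V(F')\setminus f$. If $F$ contains a vertex of $Q$ and all edges of $F$ that meet $Q$ belong to $F'$, then $F=F'$.
\end{lemma}
\begin{proof}
Let $J\subseteq F'$ consist of $f$ and the edges of $F$ that meet $Q$. Then $\rho(F)-\rho(F-Q)=\rho(J)-\rho_0\ge0$. If $F\ne F'$, then $F-Q$ contains an edge outside $F'$, and by \eqref{eq:rho2} it consists of this edge alone. One endpoint of this edge is not in $F'$ and hence has degree one in $F$, a contradiction.
\end{proof}

\subsection{Random graphs}

Let $U$ be a fixed graph with $n^{v_J}p^{e_J}\to\infty$ for all non-empty $J\subseteq U$. By Chebyshev's inequality, the number of subgraphs of $\Gnp$ isomorphic to $U$ is then w.h.p.\ asymptotic to its expectation, see \cite[Chapter 3]{JLR}.

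Put $s=\exp((\log\log n)^2)$, which exceeds every fixed power of $\log n$. We call a graph on $n$ vertices \emph{sparse} if each subgraph $U$ with $v_U\le s$ satisfies $\rho(U)\ge-v_U/\sqrt{\log n}$.

\begin{lemma}\label{lem:sparse}
If $p\le n^{-1/m_2(H)}(\log n)^{O(1)}$, then $\Gnp$ is w.h.p.\ sparse.
\end{lemma}
\begin{proof}
For $u\le s$ let $j=O(u)$ be the least integer exceeding $m_2(H)u(1+1/\sqrt{\log n})$. The expected number of subgraphs with $u$ vertices and $j$ edges is at most
$$n^uu^{2j}p^j\le n^{u-j/m_2(H)}s^{3j}\le\exp\bigl(-u\sqrt{\log n}+O(u\log s)\bigr).$$
The sum of these terms over $u$ tends to zero.
\end{proof}

The last tool is a one-sided concentration inequality in the style of Talagrand~\cite{Ta}. It is only needed in Section~\ref{sec:sharp}. We write $X_p$ for the $p$-random subset of $X$.

\begin{lemma}\label{lem:tal}
Let $\cA$ be a non-empty family of subsets of $X$ that is closed under taking subsets. Let $d(Y)$ be the least number of elements whose removal from $Y$ gives a member of $\cA$. Then for $\eps,p\in(0,1)$ or $p=1$, and for $t\ge0$,
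$$\Pr[X_p\in\cA]\cdot\Pr[d(X_{(1-\eps)p})\ge t]\le(1-\eps)^t.$$
\end{lemma}
\begin{proof}
Put $\theta=1/(1-\eps)$. By Markov's inequality it suffices to show that $\mathbb E\,\theta^{d(X_{p/\theta})}\le1/\Pr[X_p\in\cA]$, and by continuity we may assume $p<1$. We use induction on $|X|$, the case $X=\emptyset$ being trivial. Fix $x\in X$. Let $a$ and $\xi a$ be the probabilities of $X_p\in\cA$ given $x\notin X_p$ and given $x\in X_p$, so that $0\le\xi\le1$. If $x$ is present, we may either keep it or remove it. By induction the expectation is therefore at most
$$\frac1a\Bigl(1-\frac p\theta+\frac p\theta\min\{1/\xi,\theta\}\Bigr)\le\frac{1+p(1-\xi)}a\le\frac1{a(1-p(1-\xi))},$$
where we used $\min\{1/\xi,\theta\}-1\le\theta(1-\xi)$. The last denominator equals $\Pr[X_p\in\cA]$.
\end{proof}

\section{Proof of the $1$-statements of Theorems~\ref{thm:main} and~\ref{thm:const}}\label{sec:one}

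The $1$-statement of Theorem~\ref{thm:main} can also be obtained from the random strategy of~\cite{BL}, but that argument does not give the constant in Theorem~\ref{thm:const}. We use instead a potential with a negative correction term, following the idea behind Beck's advanced weak win criterion~\cite{Be08}.

\begin{proposition}\label{prop:maker}
Let $\cE$ be a family of $k$-element subsets of $X$, and put $q=1/(b+1)$ and $h=2k$. Let $\Phi_0=q^k|\cE|$ and $\Psi_0=\sum q^{|A\cup A'|}$, where the sum runs over all unordered pairs of distinct $A,A'\in\cE$ with $|A\cap A'|\ge2$. If
$$\tau\Phi_0-2h^{h+2}\tau^2\Psi_0\ge q|X|+1$$
for some $0<\tau\le1$, then Maker wins the $(1:b)$ game.
\end{proposition}
\begin{proof}
Add at most $b$ dummy elements so that $b+1$ divides the size of the board. The game then lasts at most $q|X|+1$ rounds. Let $q'=h/(h+b)$, so that $q\le q'\le hq$.

We give weights to the winning sets and to the unions $A\cup A'$ from the statement. A set containing an element of Breaker has weight zero. Otherwise a winning set with $f$ free elements has weight $q^f$, and a union with $f$ free elements has weight $(q')^f$. Let $\Phi$ and $\Psi$ be the total weights of the two kinds of sets. We write $\Phi(x)$, $\Phi(x,y)$, $\Psi(x)$, $\Psi(x,y)$ for the corresponding sums over the sets containing the listed elements. The potential $P=\tau\Phi-2h^2\tau^2\Psi$ is initially at least $q|X|+1$.

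Maker claims a free element $x$ maximizing $g(x)=\tau\Phi(x)-2h\tau^2\Psi(x)$. Suppose that Breaker replies with $y_1,\dots,y_b$. All weights below refer to the start of the round. Maker's move increases $\Phi$ by $b\Phi(x)$ and $\Psi$ by $\frac bh\Psi(x)$, so it changes $P$ by $bg(x)$. Breaker's reply decreases $\Phi$ by at most $\sum_i(\Phi(y_i)+b\Phi(x,y_i))$. Since a union has at most $h$ elements, it decreases $\Psi$ by at least $\frac1h\sum_i(\Psi(y_i)+\frac bh\Psi(x,y_i))$. The change of $P$ in this round is thus at least
$$\sum_{i=1}^b\bigl(g(x)-g(y_i)\bigr)-b\sum_{i=1}^b\bigl(\tau\Phi(x,y_i)-2\tau^2\Psi(x,y_i)\bigr).$$
The first sum is non-negative. For the second, fix $y=y_i$ and write the weights of the winning sets through $x$ and $y$ as $q^2a_1,q^2a_2,\dots$, where $0\le a_j\le1$. The union of the $j$-th and the $l$-th of these sets has weight at least $q^2a_ja_l$. With $a=\sum_ja_j$ this gives $2\Psi(x,y)\ge q^2(a^2-a)$, and hence
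$$\tau\Phi(x,y)-2\tau^2\Psi(x,y)\le q^2(2\tau a-\tau^2a^2)\le q^2.$$
So $P$ drops by at most $b^2q^2<1$ per round and is positive at the end. At that point $\Phi$ counts the winning sets owned by Maker.
\end{proof}

\begin{proof}[Proof of the $1$-statements]
Let $q=1/(b+1)$. By monotonicity we may assume that $pq=Cn^{-1/m_2(H)}$, where $C\ge\aut(H)^{1/(k-1)}$ is a constant. For Theorem~\ref{thm:main} we may choose $C$ large, while the bound in Theorem~\ref{thm:const} corresponds to $C=\aut(H)^{1/(k-1)}$. Put
$$\mu_J=n^{v_J}(pq)^{e_J}=C^{e_J}n^{\rho(J)},\qquad\mu=n^2pq=Cn^{\rho_0},\qquad\tau=\aut(H)\mu/\mu_H.$$
By \eqref{eq:rho1} we have $\tau\le1$, and $\rho(J)\ge1$ for all non-empty $J\subseteq H$. We apply Proposition~\ref{prop:maker} to the copies in $\Gnp$. W.h.p.\ $\tau\Phi_0=(1+o(1))\mu$ and $q|X|=(\frac12+o(1))\mu$. It thus suffices to show that w.h.p.\ $2h^{h+2}\tau^2\Psi_0\le\mu/4$.

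The pairs of copies that intersect in a graph isomorphic to $J$, where $e_J\ge2$, contribute $O(\mu^2/\mu_J)$ to the expectation of $\tau^2\Psi_0$. The implicit constant does not depend on $C$. If $\rho(J)>\rho_0$, then by Markov's inequality their contribution is w.h.p.\ $o(\mu)$. For strictly $2$-balanced $H$ there are no other pairs, by \eqref{eq:rho2}. This proves the $1$-statement of Theorem~\ref{thm:const}.

If $\rho(J)=\rho_0$, the expected contribution is $O(\mu/C)$, which is small enough for large $C$. It remains to check that it is concentrated. Let $F\cap F'=J$ and let $U\subseteq F\cup F'$ be non-empty. The graph $U\cup J$ is the union of a subgraph of $F$ and a subgraph of $F'$ that intersect in $J$. Hence $\rho(U\cup J)\ge2\rho_0-\rho(J)=\rho(J)$, and so $\rho(U)\ge\rho(U\cap J)$. This is at least $1$ unless $U\cap J$ is empty. In that case $U$ is a disjoint union of subgraphs of $H$, and again $\rho(U)\ge1$. Thus $n^{v_U}p^{e_U}\ge n$ for all such $U$, and Chebyshev's inequality applies to the number of subgraphs isomorphic to $F\cup F'$.
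\end{proof}

\section{Criteria for Breaker's win in an $H$-game}\label{sec:crit}

In this section $H$ is strictly $2$-balanced, and all arguments are deterministic. We first extend Theorem~\ref{thm:det} to triangles.

\begin{proposition}\label{prop:small}
Let $m(G)\le m_2(H)$, and let $b\ge2$ if $H$ is a triangle. Then Breaker wins the $(1:b)$ $H$-game on $G$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:det} we may assume that $H=K_3$ and $b=2$. Let $G$ be a minimal counterexample. If some vertex has degree at most three, Breaker answers Maker's first edge at this vertex by claiming the other ones, and he wins on the rest of $G$ by minimality. As $m(G)\le2$, it follows that $G$ is $4$-regular.

Let $uw$ be Maker's first edge. If it lies in at most two triangles, Breaker claims an edge of each and then wins on $G-uw$. Otherwise $u$ and $w$ have three common neighbors $x,y,z$, and Breaker claims $ux$ and $wy$. Every triangle through $u$ or $w$ that Maker can still complete contains one of the pairs $\{uy,uz\}$, $\{uz,wz\}$, $\{wz,wx\}$. No edge has more than two partners, so Breaker can defend these pairs while playing his winning strategy on $G-u-w$.
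\end{proof}

For the rest of the section let $G$ be a sparse graph on $n$ vertices. Since the values of $\rho$ are multiples of $1/(k-1)$, every subgraph $U\subseteq G$ of bounded size satisfies $\rho(U)\ge0$. Equivalently, such subgraphs have $m(U)\le m_2(H)$.

For a family $\cF$ of copies, $E(\cF)$ denotes the union of their edge sets. We call two copies adjacent if they share an edge, and \emph{connected} families and \emph{components} refer to this relation. A \emph{connected ordering} of a family lists it as $F_1,\dots,F_t$ so that each $F_i$ with $i\ge2$ shares an edge with $F_1\cup\dots\cup F_{i-1}$. Adapting the terminology of~\cite{NS,NSS}, we call $F_i$ \emph{regular} if $i=1$ or if it shares only two vertices with this union, and \emph{irregular} otherwise. A regular member contributes at least $k-1$ new edges.

\begin{lemma}\label{lem:irreg}
There is a constant $K$ such that every connected ordering of $t\le s/v$ copies in $G$ has at most $K(1+t/\sqrt{\log n})$ irregular members.
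\end{lemma}
\begin{proof}
We first show that a set $S$ of at most $s$ vertices spans $O(|S|)$ copies. Fix two edges, and repeatedly add to them a copy that contains both and is not contained in the graph built so far. By \eqref{eq:rho2} each step decreases $\rho$ by at least $1/(k-1)$, so there are at most $4k$ steps. Hence any two edges lie in $O(1)$ copies. As $G$ is sparse, we can order $S$ so that each vertex has $O(1)$ earlier neighbors. Every copy in $S$ contains two edges from its last vertex to earlier ones, and the bound follows.

Now consider the ordering $F_1,\dots,F_t$. Call an irregular member \emph{redundant} if it is contained in the union of its predecessors, and let $d$ be the number of the other irregular members. Each of the latter decreases the value of $\rho$ on the union by at least $1/(k-1)$. Regular members after $F_1$ and redundant members leave it unchanged. By sparseness, $d\le(k-1)(2+vt/\sqrt{\log n})$.

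It remains to show that there are $O(d+1)$ redundant members. Say that a vertex is \emph{born} in the first member that contains it. Let $S_0$ consist of the vertices of $F_1$ and of the $d$ members above. Let $S_{i+1}$ be the set of vertices of all members in which some vertex of $S_i$ is born. Then $S_i\subseteq S_{i+1}$ and $|S_v|=O(d+1)$. By the first paragraph it suffices to prove that every redundant member $F$ lies inside $S_v$.

Suppose it does not. Then $V(F)\cap S_i=V(F)\cap S_{i+1}\ne V(F)$ for some $i<v$. Let $w$ be a vertex of $V(F)\setminus S_i$ that is born as late as possible, say in $F'$, and let $Q$ be the set of vertices born in $F'$. As $w\notin S_0$, the member $F'$ is regular and differs from $F_1$. As $w\notin S_{i+1}$, we have $Q\cap S_i=\emptyset$.

Let $xy$ be an edge of $F$ with $x\in Q$, and let $F''$ be the first member that contains it. Since $x\notin S_0$, the member $F''$ is regular. If it came after $F'$, then $y$ would be born in $F''$, and so $y\in S_i$ by the choice of $w$. This would give $x\in V(F)\cap S_{i+1}\subseteq S_i$, which is false. Thus all edges of $F$ that meet $Q$ belong to $F'$. Lemma~\ref{lem:attach} yields $F=F'$, a contradiction.
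\end{proof}

Next we isolate the places where copies overlap heavily.

\begin{lemma}\label{lem:spots}
There are a constant $L$ and a family $\cS$ of copies in $G$ such that the following holds with $W=E(\cS)$.
\begin{enumerate}[(a)]
\item Every component $\cC$ of $\cS$ satisfies $|\cC|\le L$ and $|E(\cC)|<(k-1)|\cC|$.
\item Every family $\cF$ of at most $2\sqrt s$ copies outside $\cS$ satisfies $|E(\cF)\setminus W|\ge(k-\frac54)|\cF|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\varphi(\cF)=|E(\cF)|-(k-\frac54)|\cF|$ is submodular, and it is additive over components. Call $\cF$ \emph{dense} if $\varphi(\cF)<\varphi(\cF')$ for all $\cF'\subsetneq\cF$. Components of a dense family are dense. If $\cA$ is dense, then submodularity gives $\varphi(\cF\cup\cA)\le\varphi(\cF)$ for every $\cF$, with equality only if $\cA\subseteq\cF$. Applying this twice shows that the union of two dense families is dense.

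A non-empty dense family has $\varphi<0$. By Lemma~\ref{lem:irreg}, a connected family of $t\le s/v$ copies has $\varphi\ge t/4-kK(1+t/\sqrt{\log n})$. If it is dense, we therefore have $t\le L:=8kK$.

Let $\cS$ be the union of all connected dense families with at most $L$ members. Suppose that a component of $\cS$ had more than $L$ members. By uniting such families one at a time we would find a connected dense family with more than $L$ and at most $2L$ members, which is impossible. Each component is dense, so (a) follows.

For (b), let $\cS'$ be the union of the components of $\cS$ that share an edge with $\cF$. Then $|\cF\cup\cS'|\le(kL+1)|\cF|\le s/v$. Let $\cA$ be an inclusion-minimal minimizer of $\varphi$ among the subfamilies of $\cF\cup\cS'$. It is dense, so its components have at most $L$ members, and hence $\cA\subseteq\cS'$. As $\cS'$ is dense, $\varphi(\cS')\le\varphi(\cA)\le\varphi(\cF\cup\cS')$. This is (b).
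\end{proof}

We call the components of $\cS$ \emph{spots}. Spots are edge-disjoint, and by Proposition~\ref{prop:small} Breaker wins on each of them. By (b), a copy outside $\cS$ has at most one edge in $W$. Moreover, if $\cF$ is as in (b) and $B_F\subseteq E(F)$ for $F\in\cF$, then
\begin{equation}\label{eq:expand}
\Bigl|\bigcup_{F\in\cF}B_F\setminus W\Bigr|\ge|E(\cF)\setminus W|-\sum_{F\in\cF}(k-|B_F|)\ge\sum_{F\in\cF}\bigl(|B_F|-\tfrac54\bigr).
\end{equation}
This allows Breaker to defend the remaining copies with evenly distributed pairs.

\begin{lemma}\label{lem:pairs}
Let $r\in\{2,3\}$, let $x$ be an edge, and let $Z_0$ be a set of at most $\sqrt s$ edges. Let $\cB$ be a family of copies outside $\cS$. Suppose that each $F\in\cB$ is given a set $B_F$ of $r+1$ of its edges, at most one of which lies in $W\cup\{x\}$. Then we can choose a pair inside $B_F\setminus(W\cup\{x\})$ for each $F\in\cB$ so that every edge of $Z_0$ is used at most $4-r$ times.
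\end{lemma}
\begin{proof}
For $Z\subseteq Z_0$ put $Z^+=Z\cup W\cup\{x\}$ and $d_F=\max\{0,\,2-|B_F\setminus Z^+|\}$. By the max-flow min-cut theorem it suffices to show that $\sum_Fd_F\le(4-r)|Z|$ for every $Z$.

Let $\cF$ consist of the copies with $d_F\ge1$. We may assume $\cF\ne\emptyset$, and then $Z\ne\emptyset$. For $F\in\cF$ we have $|B_F\cap Z^+|=r-1+d_F\ge2$. Applying \eqref{eq:expand} to these sets for $\lfloor2\sqrt s\rfloor$ members of $\cF$ would contradict $|Z|\le\sqrt s$. So $\cF$ has fewer members than that, and \eqref{eq:expand} gives
$$|Z|+1\ge\sum_{F\in\cF}\bigl(d_F+r-\tfrac94\bigr).$$
For $r=3$ this implies $\sum d_F<|Z|+1$. For $r=2$ it implies $\sum d_F\le\lfloor\frac43(|Z|+1)\rfloor\le2|Z|$.
\end{proof}

\section{Proof of the $0$-statements of Theorems~\ref{thm:main} and~\ref{thm:const}}\label{sec:zero}

It suffices to prove the $0$-statement of Theorem~\ref{thm:const}. Indeed, for Theorem~\ref{thm:main} Breaker only has to prevent a strictly $2$-balanced subgraph $H'$ with $d_2(H')=m_2(H)>1$. Under the assumption of Theorem~\ref{thm:nss} we can choose $H'$ different from a triangle.

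So let $H$ and $b$ be as in Theorem~\ref{thm:const}, and let $G=\Gnp$. Breaker splits his bias into $T-1$ moves for immediate answers and $\beta$ moves for an auxiliary game, where
$$T=\lceil b/k\rceil,\qquad\beta=b-T+1,\qquad q=1/(\beta+1).$$
Since $\beta+1\ge(b+1)(1-1/k)$, we have
\begin{equation}\label{eq:param}
1/q\le b+1\le kT+1\qquad\text{and}\qquad\lambda q^{k-1}\le e\lambda/(b+1)^{k-1}.
\end{equation}

For large bias we follow the plan of~\cite{BL,SS}, in which the auxiliary game limits the number of threats that one move can create. We implement it with a high moment.

\begin{proposition}\label{prop:large}
If $b\ge(\log n)^{v+1}$ and $\lambda\le(b+1)^{k-1}/(9k^2)$, then w.h.p.\ Breaker wins the $(1:b)$ $H$-game on $G$.
\end{proposition}
\begin{proof}
We may assume $b\le n^2$. A \emph{threat at} an edge $y$ is a pair $(F,z)$, where $F\subseteq G$ is a copy containing $y$ and $z\ne y$ is an edge of $F$. It is \emph{active} if Maker owns $E(F)\setminus\{y,z\}$. Suppose that no edge ever has $T$ active threats. Whenever Maker claims an edge $y$, Breaker can then use $T-1$ moves to claim the edges $z$ of all active threats at $y$, and so he wins.

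Let $t=\lceil7\log n\rceil$. For each edge $y$ and each sequence $(F_i,z_i)_{i\le t}$ of threats at $y$, with repetitions allowed, put the set $\bigcup_i(E(F_i)\setminus\{y,z_i\})$ into a family $\cE$. If some edge has $T$ active threats, then Maker owns at least $T^t$ members of $\cE$. By Theorem~\ref{thm:es}, Breaker can prevent this with his $\beta$ remaining moves provided that $q^{-1}\sum_{A\in\cE}q^{|A|}<T^t$.

We bound the expectation of the sum by choosing $y$ and then the threats one by one. Let $J$ be the intersection of the next copy with the union of $y$ and the earlier copies. If $J$ is not the whole copy, the new threat contributes a factor of at most $p^{k-e_J}q^{k-e_J-1}$. By \eqref{eq:param}, the choices with $J=y$ contribute in total at most
$$(k-1)\lambda q^{k-2}\le(k-1)(k+1)T\cdot e/(9k^2)\le T/3.$$
As $pq=O(n^{-1/m_2(H)})$, inequality \eqref{eq:rho2} shows that the other proper subgraphs $J$ contribute $O(t^vn^{-1/(k-1)}/q)=o(T)$. Finally, there are $O(t^v)=o(T)$ choices in which $J$ is the whole copy, and each contributes at most $1$. The expectation is thus at most $n^2(T/2)^t$. By Markov's inequality the required bound fails with probability $O(n^42^{-t})=o(1)$.
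\end{proof}

From now on let $b\le(\log n)^{v+1}$. By monotonicity we may assume $\lambda=k^{-21}(b+1)^{k-1}$. Then $G$ is w.h.p.\ sparse by Lemma~\ref{lem:sparse}, and we fix $\cS$ and $W$ as in Lemma~\ref{lem:spots}.

In this range the argument above no longer keeps the number of threats small at every edge, so we let some edges become overloaded. Breaker assigns a pair to a copy only when Maker is close to completing it. An edge that lies in too many such copies is written off and treated as if it belonged to Maker. This may bring further copies close to completion. The auxiliary game keeps these chain reactions small, and then Lemma~\ref{lem:pairs} distributes the new pairs. The division into a global potential game and local pairings is modeled on Beck's decomposition into a big game and small games~\cite{Be08}.

Let $r=3$ if $b=1$, and $r=2$ otherwise. Our assumptions give
\begin{equation}\label{eq:budget}
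k\ge r+1\qquad\text{and}\qquad(T-1)+(4-r)\le b.
\end{equation}
Breaker maintains a set $D$ of edges, initially empty, which grows by one edge at a time.

\begin{definition}
A copy outside $\cS$ is \emph{critical} if at least $k-r$ of its edges lie in $D$. The first $k-r$ of its edges to enter $D$ are its \emph{inputs}, and the other $r$ are its \emph{outputs}.
\end{definition}

\noindent\textbf{Reserving edges.} The \emph{phase} of an edge $x\notin D$ is the following procedure. It takes no account of which edges Breaker owns.

\begin{list}{}{}
\item add $x$ to $D$;
\item \textbf{while} some edge $z\notin D\cup W$ lies in at least $T$ critical copies
\item \hspace*{0.7cm} choose $T$ of these copies and call them the \emph{star} of $z$;
\item \hspace*{0.7cm} call $z$ \emph{reserved} and add it to $D$.
\end{list}

\noindent Before the game Breaker runs the phases of all edges of $W$, one after another. During the game, whenever Maker claims an edge $x\notin D$, he adds $x$ to a set $M$ and runs the phase of $x$. Thus $D$ consists of $M$, the reserved edges and edges of $W$, and it contains all of Maker's edges. Let $\cJ$ be the family of all copies that belong to some star, and put $t_0=\lceil2\log n\rceil$.

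\begin{lemma}\label{lem:key}
W.h.p.\ there is a family $\cY$ of subsets of $E(G)$ with $\sum_{Y\in\cY}q^{|Y|}<q$ and the following property. As long as $M$ contains no member of $\cY$, every component of $\cJ$ has fewer than $t_0$ members.
\end{lemma}

We postpone the proof and first derive the theorem. The auxiliary game is the $(1:\beta)$ game on $E(G)$ with winning sets $\cY$, in which Maker's moves are the edges of $M$. By Theorem~\ref{thm:es}, Breaker wins it. If his strategy asks for an edge that is already taken in the real game, he only pretends to claim it. Such an edge cannot enter $M$ later.

\begin{claim}\label{cl:phase}
As long as $M$ contains no member of $\cY$, at most $kt_0$ edges are reserved in each phase.
\end{claim}
\begin{proof}
Let $z$ be reserved in the phase of $x$. Before this phase $z$ lay in fewer than $T$ critical copies, so some member of its star became critical during the phase. This member contains $x$ or an edge reserved earlier in the phase. By induction, all stars created in the phase lie in the component of $\cJ$ that contains the edge $x$. Now apply Lemma~\ref{lem:key}.
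\end{proof}

\noindent\textbf{Choosing pairs.} At the end of the phase of $x$, let $\cB$ be the family of copies that became critical in it. For $F\in\cB$ let $B_F$ consist of $r+1$ edges of $F$ that were outside $D$ when the phase began. At most one of them lies in $W\cup\{x\}$. Before the game this holds because $x\in W$, and during the game it holds because $W\subseteq D$. Breaker applies Lemma~\ref{lem:pairs}, with $Z_0$ the set of edges reserved in this phase, and obtains a pair for each $F\in\cB$. Maker owns no edge of these pairs at this time.

\smallskip
\noindent\textbf{Strategy.} Suppose that Maker claims the edge $x$.

\begin{list}{}{}
\item \textbf{if} $x\in W$
\item \hspace*{0.7cm} answer in the spot containing $x$, using Proposition~\ref{prop:small};
\item \textbf{else if} $x$ is reserved
\item \hspace*{0.7cm} claim all free partners of $x$;
\item \textbf{else}
\item \hspace*{0.7cm} claim all free partners of $x$ and make $\beta$ moves in the auxiliary game;
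\item \hspace*{0.7cm} run the phase of $x$ and choose the new pairs.
\end{list}

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:const}]
Every edge of $M$ is answered in the auxiliary game, so Claim~\ref{cl:phase} applies throughout and the pairs can always be chosen.

We check that Breaker needs at most $b$ moves per round. Edges of $W$ lie in no pair. Between phases, an edge outside $D\cup W$ lies in at most $T-1$ critical copies, so it has at most $T-1$ partners. Together with the $\beta$ auxiliary moves this makes at most $b$ moves. A reserved edge had at most $T-1$ partners before the phase in which it was reserved. It receives at most $4-r$ more in that phase and none later. By \eqref{eq:budget} it has at most $b$ partners.

Maker claims no copy from $\cS$, because Breaker wins on every spot. Suppose she claims a copy outside $\cS$. All its edges then lie in $D$, so it became critical in some phase and received a pair. Breaker owns an edge of this pair, a contradiction.
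\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\ell=(\log n)^{1/3}$. A \emph{candidate} is a connected family $\cF$ of $t$ copies in $K_n$, where $t_0\le t\le kTt_0$, such that
\begin{enumerate}[(i)]
\item some set $R$ of at most $rt/T$ edges meets every member of $\cF$, and
\item every connected ordering of $\cF$ has at most $t/\ell$ irregular members.
\end{enumerate}
Let $\cY$ consist of all sets $E(\cF)\setminus X$, where $\cF$ is a candidate contained in $G$, and $X\subseteq E(\cF)$ satisfies
\begin{equation}\label{eq:X}
|X|\le(r-1)t+rt/T+t/\ell.
\end{equation}

\smallskip
\noindent\emph{A large component gives a member of $\cY$.} Assume that $G$ is sparse. Consider the first moment at which $\cJ$ has a component $\cF$ with $t\ge t_0$ members. The star just added has at most $kT$ edges, so it merged at most $kT$ smaller components. Hence $t\le kTt_0$, and (ii) follows from Lemma~\ref{lem:irreg}.

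Let $R$ be the set of reserved edges in $E(\cF)$. The star of each $z\in R$ lies in $\cF$, and $z$ is an output of all its members. Therefore $|R|T\le rt$. Every member of $\cF$ belongs to a star and so has an output in $R$. This gives (i).

Next we bound $|W\cap E(\cF)|$. Add to $\cF$ all spots that share an edge with it, and take a connected ordering of the resulting family, which has at most $(kL+1)t$ members. By Lemma~\ref{lem:spots}(a), each of these spots contains an irregular member. By Lemma~\ref{lem:irreg} there are thus $O(t/\sqrt{\log n})$ of them, and so $|W\cap E(\cF)|\le t/\ell$.

All inputs of members of $\cF$ lie in $M\cup R\cup W$, and each member has at most $r-1$ outputs outside $R$. Hence $X=E(\cF)\setminus M$ satisfies \eqref{eq:X}, and $M$ contains a member of $\cY$.

\smallskip
\noindent\emph{Counting candidates.} Fix $t$. An \emph{exploration} of a candidate $\cF$ is obtained as follows. Start a list of edges $a_1,a_2,\dots$ with some $a_1\in E(\cF)$. In stage $i$, take the $c_i$ members that contain $a_i$ and have not been taken yet, in any order. Append the new edges of each of them to the list in lexicographic order. We set $c_i=0$ once the list is exhausted. This produces a connected ordering of $\cF$, and $c_1+\dots+c_{kt}=t$.

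If $a_1$ is fixed and the order in each stage is chosen uniformly at random, then a given exploration occurs with probability $\prod_i1/c_i!$. So the number of candidates in $G$ is at most the sum of this product over all explorations of candidates in $G$.

Let $R$ be as in (i). A regular member taken in a stage with $a_i\notin R$ adds an edge of $R$ to the list. Hence $\sum_{i:\,a_i\in R}c_i\ge t-rt/T-t/\ell$. Using $1/c!\le e^TT^{-c}$ for the at most $rt/T$ stages with $a_i\in R$, we get
$$\prod_i\frac1{c_i!}\le e^{rt}\,T^{-t+rt/T+t/\ell}\le\Bigl((1+o(1))\frac{3e^3}T\Bigr)^t.$$
Here we used that $T^{3/T}\le3$ and $\log T=o(\ell)$.

We now bound the expected number of explorations. There are at most $n^2$ choices for $a_1$, at most $\binom{kt+t}t\le(e(k+1))^t$ for the sequence $(c_i)$, and at most $2^t$ for the positions of the irregular members. Then we choose the copies one by one. Each has to contain an edge $a_i$ that is determined by the earlier choices, and each of its new edges is present with probability $p$. A regular copy thus contributes a factor of at most $\lambda$. The irregular copies that meet the union of their predecessors in a graph isomorphic to $J$ contribute $O(t^vn^{v-v_J}p^{k-e_J})$, which is $(\log n)^{O(1)}$ by \eqref{eq:rho1}. Since $\lambda\ge k^{-21}$ and at most $t/\ell$ members are irregular, the product of all $t$ factors is at most $((1+o(1))\lambda)^t$. The expected number of candidates of size $t$ in $G$ is therefore at most
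\begin{equation}\label{eq:cand}
n^2\Bigl((1+o(1))\,6e^4(k+1)\frac\lambda T\Bigr)^t.
\end{equation}

\smallskip
\noindent\emph{The total weight.} Since \eqref{eq:X} implies $|X|\le6t$, each candidate admits at most
$$\sum_{i\le6t}\binom{kt}i\le k^{6t}(1+1/k)^{kt}\le(ek^6)^t$$
sets $X$. By (ii) we have $|E(\cF)|\ge(k-1)(t-t/\ell)$. So each $Y=E(\cF)\setminus X$ has at least $(k-r)t-rt/T-kt/\ell$ elements. As $1/q\le kT+1\le(k+1)^T$ and $\log(1/q)=o(\ell)$, this gives
$$q^{|Y|}\le\bigl((1+o(1))(k+1)^3q^{k-r}\bigr)^t.$$
For both values of $r$ we have $(b+1)^{r-1}\le(k+1)T$. Together with \eqref{eq:param} this yields $\lambda q^{k-r}/T\le e(k+1)k^{-21}$. Multiplying these bounds with \eqref{eq:cand}, we obtain
$$\mathbb E\sum_{Y\in\cY}q^{|Y|}\le n^2\sum_{t\ge t_0}\bigl((1+o(1))\,6e^6(k+1)^5k^{-15}\bigr)^t\le n^2\sum_{t\ge t_0}4^{-t}=o(q),$$
because $6e^6(k+1)^5k^{-15}<1/5$ for all $k\ge3$. Markov's inequality completes the proof.
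\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

By Lemma~\ref{lem:tal}, lowering $p$ slightly gives a graph that is a few edges away from a Breaker's win. In part (i) Breaker removes these edges in his first turn. In part (ii) he neutralizes them with pairs.

\begin{proof}[Proof of (i)]
As $\eps$ is arbitrary, it suffices to prove the statement with $(1-\eps)^2$ in place of $1-\eps$. By Theorem~\ref{thm:main} we may assume $p\ge1/n$.

Fix a pair $y$ of vertices. For a graph $G$, consider the position on $G+y$ in which Maker owns $y$, all other edges are free, and Maker is to move. Let $Z_y(G)$ be the least number of free edges whose deletion makes this position a Breaker's win. The function $Z_y$ is increasing and does not depend on whether $y\in E(G)$. Deleting one edge decreases it by at most one. Breaker wins on $G$ if and only if $Z_y(G)\le b$ for all $y\in E(G)$.

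Let $G=\Gnp$. W.h.p.\ $e_G\ge\frac12\binom n2p$, so by symmetry
$$(\eta-o(1))\cdot\tfrac12\tbinom n2p\le\mathbb E\bigl[e_G\cdot\mathbf 1_{\{\text{Breaker wins}\}}\bigr]\le\tbinom n2p\cdot\Pr[Z_y(G)\le b].$$
Hence $\Pr[Z_y(G)\le b]\ge\eta/3$. On this event fix a set of at most $b$ edges that witnesses the bound, and then delete each edge of $G$ independently with probability $\eps$. By Markov's inequality, with probability at least $\eps/2$ at most $(1-\eps/2)b$ edges of the set survive. So the decreasing family
$$\cA=\{G':Z_y(G')\le(1-\eps/2)b\}$$
contains $G_{n,(1-\eps)p}$ with probability at least $\eps\eta/6$. A graph with $Z_y>b$ must lose more than $\eps b/2$ edges to enter $\cA$. Lemma~\ref{lem:tal} now gives
$$\Pr\bigl[Z_y(G_{n,(1-\eps)^2p})>b\bigr]\le\frac6{\eps\eta}\,e^{-\eps^2b/2}=o(n^{-2}).$$
A union bound over $y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
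By (i) we may assume $b\le(\log n)^2$, and by Theorem~\ref{thm:main} we then have $p=O(bn^{-1/m_2(H)})$. Let $G=G_{n,(1-\eps)p}$, which is w.h.p.\ sparse, and take $\cS$ and $W$ from Lemma~\ref{lem:spots}. By Lemma~\ref{lem:tal}, w.h.p.\ there is a set $X$ of at most $\log n$ edges such that Breaker wins the $(1:b)$ game on $G-X$.

Let $j=\lceil s^{1/4}\rceil$. If an edge lies in $2j$ copies, then by Lemma~\ref{lem:irreg} some $j$ of them are pairwise vertex-disjoint outside this edge. This happens with probability at most $n^2\lambda^j/j!=o(1)$. So w.h.p.\ at most $\sqrt s$ copies meet $X$. Since $k\ge4$, Lemma~\ref{lem:spots}(b) and Hall's theorem give pairwise disjoint pairs of edges outside $W$, one in each copy that meets $X$ and is not in $\cS$.

In each round Breaker uses $b$ moves for his strategy on $G-X$. If Maker has just claimed an edge of $W$, he uses the remaining move to answer in its spot, as in Theorem~\ref{thm:det}. Otherwise he uses it to claim the partner of her edge, if there is one. In this way he claims an edge of every copy.
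\end{proof}

We finish with a remark on what is left open. For $H$ as in part (ii), consider the interval of $p$ in which both players win the $(1:b)$ game with probability at least $\eta$. Up to a factor $1+o(1)$, this interval ends before the one for bias $b+1$ begins. For fixed $B$, Theorem~\ref{thm:main} places the intervals for $B\le b<2B$ in a range whose endpoints have ratio $O(1)$, independently of $B$. Their average length on a logarithmic scale is therefore $O(1/B)$. We have not been able to show that the threshold is sharp for a given bias $b=O(\log n)$, in particular for $b=1$. For $b=1$, our theorems also give no lower bound on the threshold for graphs that fail the assumption of Theorem~\ref{thm:nss}.

\end{document}
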